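\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Generalized complex torus manifolds]{Generalized complex structures on six-dimensional torus manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a six-dimensional quasitoric manifold carries a torus-invariant generalized complex structure if and only if it carries a torus-invariant almost complex structure. The same holds for a larger class of locally standard actions, including examples with infinite fundamental group. The proof reduces the problem to the orbit space, where it concerns a function and a closed 2-form with logarithmic poles. The critical points of the function are removed by letting the type change along additional submanifolds.
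\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Generalized complex structures, introduced in \cite{Hi,Gu}, include complex and symplectic structures as extreme cases. Every generalized complex manifold is almost complex, and a basic problem is to decide when the converse holds. Most of what is known concerns dimension four. There, many almost complex manifolds that are neither complex nor symplectic carry generalized complex structures \cite{CG07,CG09,CKW1}, while some carry none that is stable or of constant type \cite{CW}.

A natural setting for this problem is that of $2n$-manifolds with an action of an $n$-torus having fixed points, such as the quasitoric manifolds of \cite{DJ}. Here both extreme cases are rigid: an invariant complex structure \cite{IK}, or an invariant symplectic form for which the action is hamiltonian \cite{De}, forces the manifold to be a toric variety. Invariant almost complex structures are much more common \cite{Ma}. By a theorem of Kustarev \cite{Ku}, a quasitoric manifold has one exactly when a sign condition holds at the fixed points. In dimension four, the work of Cavalcanti, Klaasse and Witte on boundary fibrations \cite{CKW2} places generalized complex structures on the flexible side of this divide. Their argument uses that the orbit space is a surface, on which any area form is symplectic. To our knowledge the equivariant existence problem has remained open in every higher dimension.

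The goal of this paper is to solve it in dimension six. The structures that we obtain are of \emph{odd} type, a case in which few constructions are available, see \cite{BCG,CN}. Our strategy is to translate the problem to the three-dimensional orbit space $Q$ by means of the following dictionary.

\medskip
{\small
\begin{center}
\begin{tabular}{|c|c|}
\hline
invariant data on $M$ & data on $Q=M/T$\\
\hline
closed logarithmic pure spinor & function $\mu$, closed 2-form $\beta$\\
\hline
nondegeneracy & $d\mu\wedge\beta\neq 0$\\
\hline
additional type change & arcs joining facets of $Q$\\
\hline
\end{tabular}
\end{center}}
\medskip

\subsection*{Statements of results and outline of the paper}

Let $T$ be the 3-torus. The notions used in the next statement are recalled in \S\ref{sec:actions}.

\begin{thm}\label{thm:main}
Let $M$ be a closed connected $6$-manifold with a locally standard $T$-action. Suppose that every face of the orbit space $Q$ contains a vertex, and that $H^2(Q;\R)=0$. The following are equivalent:
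\begin{itemize}
\item[(a)] $M$ admits a $T$-invariant generalized complex structure;
\item[(b)] $M$ admits a $T$-invariant almost complex structure;
\item[(c)] $M$ admits a positive omniorientation.
\end{itemize}
In this case the structure in {\rm(a)} can be taken to be untwisted, of type $3$ along the invariant $2$-spheres and along finitely many disjoint submanifolds diffeomorphic to $S^1\times(\text{lens space})$, and of type $1$ elsewhere.
\end{thm}

The hypotheses hold for all quasitoric 6-manifolds. More generally, they hold for all six-dimensional torus manifolds whose integral cohomology vanishes in odd degrees, since these are locally standard with acyclic faces \cite{MP}. For quasitoric manifolds the equivalence of (b) and (c) is Kustarev's theorem; the new implication is (c)$\Rightarrow$(a).

\subsubsection*{Reduction to the orbit space}
In \S\ref{sec:actions} we attach to an omniorientation a closed 1-form with logarithmic poles, which plays the role of the Maurer--Cartan form of the complex torus in a toric variety. In \S\ref{sec:reduction} we use it to write down a family of pure spinors, and we express their nondegeneracy in terms of a pair $(\mu,\beta)$ on $Q$ (Proposition~\ref{prop:reduction}). The description of generalized complex structures by logarithmic forms follows \cite{CG18,Go,CKW1}.

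\subsubsection*{Solving the reduced problem}
The behaviour of $\mu$ at the boundary of $Q$ is dictated by the action, and it may force $\mu$ to have critical points. In \S\ref{sec:tunnels} we remove each of them by giving $\mu$ a logarithmic pole along an arc through it (Proposition~\ref{prop:tunnels}). On $Q$ this amounts to drilling tunnels, as in the construction of Heegaard splittings. On $M$ it creates type change modelled on the logarithmic transformation of \cite{CG07}. In \S\ref{sec:area} we correct $\beta$ by an exact form, one stratum at a time, so that it is an area form on the level sets of $\mu$ (Proposition~\ref{prop:area}). The proof of Theorem~\ref{thm:main} is completed in \S\ref{sec:examples}, where we also give examples and an application to fibre bundles.

\begin{remark}
We do not settle the equivariant problem in dimensions $2n\geq 8$. Our argument uses that the level sets of $\mu$ are surfaces. \hfill$\diamond$
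\end{remark}

\subsection*{Notation and conventions}
We write $\ft$ for the Lie algebra of $T$. For a $\ft$-valued form or function $\alpha$ and $w\in\ft^*$, we set $\alpha_w=\langle w,\alpha\rangle$. Once a basis $e_1,e_2,e_3$ of $\ft^*$ is fixed, we write $\alpha_1,\alpha_2,\alpha_3$ for the components of $\alpha$, and $w=w^1e_1+w^2e_2+w^3e_3$. Forms on $Q$ are identified with their pullbacks to $M$, and ``smooth on $Q$'' means smooth up to the boundary. The 3-sphere counts as a lens space.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Locally standard actions}\label{sec:actions}

On a toric variety, the Maurer--Cartan form of the dense orbit is closed and has logarithmic poles along the toric divisors. In this section we construct a smooth analogue of this form. Our reference for toric topology is \cite{BP}.

\subsection{Omniorientations}
A $T$-action on a 6-manifold $M$ is \emph{locally standard} if, up to an automorphism of $T$, each orbit has a neighbourhood equivariantly diffeomorphic to an invariant open subset of
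\begin{equation}\label{eq:chart}
\C^k\times (S^1)^{3-k}\times\R^{3-k}.
\end{equation}
We denote the coordinates by $z_1,\dots,z_k$, $\theta_{k+1},\dots,\theta_3$ and $y$, and we set $\theta_l=\arg z_l$ for $l\leq k$. The orbit space $Q$ is a manifold with corners, with coordinates $(|z_1|^2,\dots,|z_k|^2,y)$. Its closed connected faces of dimensions 0, 1 and 2 are called \emph{vertices}, \emph{edges} and \emph{facets}. The action is free over the interior $Q^\circ$. When $Q$ is a simple polytope, $M$ is called \emph{quasitoric}.

Let $F_1,\dots,F_m$ be the facets. The preimage $M_i$ of $F_i$ is a submanifold of codimension two fixed by a circle subgroup. An \emph{omniorientation} consists of an orientation of $M$ and a choice of primitive generator $v_i\in\ft$ for each of these circles. A chart \eqref{eq:chart} is \emph{adapted} if $v_i$ acts on $z_l$ with weight $+1$ whenever $M_i=\{z_l=0\}$; this can be arranged by conjugating coordinates. The omniorientation is \emph{positive} if, at every fixed point, the complex orientation of an adapted chart agrees with the orientation of $M$.

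From now on $M$ is as in Theorem~\ref{thm:main} and is omnioriented.

\subsection{A closed logarithmic form}
Each adapted chart $U$ carries a flat connection form $\vartheta_U$ over $Q^\circ$, whose components in the basis of $\ft$ given by the chart are $d\theta_1,d\theta_2,d\theta_3$.

\begin{lemma}\label{lem:connection}
There is a closed $\ft$-valued connection form $\vartheta$ over $Q^\circ$ such that, in each adapted chart, $\vartheta-\vartheta_U$ is a smooth form on $Q$.
\end{lemma}

\begin{proof}
Let $U,U'$ be adapted charts around an orbit, shrunk so that $k$ is the dimension of its stabilizer. Let $h$ be one of the functions $z_1,\dots,z_k$, $e^{i\theta_{k+1}},\dots,e^{i\theta_3}$ of $U$, and let $\chi$ be its weight. There is a monomial $h'$ of weight $\chi$ in the corresponding functions of $U'$.

Any smooth function of weight $\chi$ is $h$ times a smooth function on $Q$. Indeed, its restriction to the real slice $\{z\in\R^k,\ \theta_{k+1}=\dots=\theta_3=0\}$ is odd in the variable $h$, if $h$ is one of the $z_l$, and even in the remaining $z_l$, so Whitney's theorem on even functions applies. The same holds with $h'$ in place of $h$. Hence $h'=gh$ with $g$ smooth on $Q$ and nowhere zero, and $\langle\chi,\vartheta_{U'}-\vartheta_U\rangle=d\arg g$ is smooth on $Q$. As these weights span $\ft^*$, the form $\vartheta_{U'}-\vartheta_U$ is smooth on $Q$.

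A partition of unity on $Q$ now gives a connection form with the required local behaviour. Its curvature is a smooth closed 2-form on $Q$, which is exact since $H^2(Q;\R)=0$. Subtracting a primitive gives $\vartheta$.
\end{proof}

Choose a defining function $\rho_i\colon Q\to[0,\infty)$ for each facet $F_i$, and set
\begin{equation}\label{eq:Z}
t_i=\tfrac12\log\rho_i,\qquad x=\sum_i t_i\,v_i,\qquad Z=dx+i\vartheta .
\end{equation}
The form $Z$ is closed, invariant and $\ft\otimes\C$-valued. In an adapted chart with $\{z_l=0\}=M_{i_l}$, we have that
\begin{equation}\label{eq:Zlocal}
Z=\sum_{l=1}^k v_{i_l}\,\frac{dz_l}{z_l}+(\text{a smooth form on }M).
\end{equation}

\subsection{Consequences of positivity}
Given a basis $e_1,e_2,e_3$ of $\ft^*$, we orient $Q$ by declaring a 3-form $\nu$ to be positive if $\nu\wedge\vartheta_1\wedge\vartheta_2\wedge\vartheta_3$ is positive on $M$. We write $\det$ for the determinant on $\ft$ defined by this basis.

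\begin{lemma}\label{lem:sign}
If the omniorientation is positive, then near a vertex lying on $F_i$, $F_j$, $F_k$ the form $-\det(v_i,v_j,v_k)\,dt_i\wedge dt_j\wedge dt_k$ is positive.
\end{lemma}

\begin{proof}
In an adapted chart, its product with $\vartheta_1\wedge\vartheta_2\wedge\vartheta_3$ is a positive multiple of
\[
-d\log|z_1|\wedge d\log|z_2|\wedge d\log|z_3|\wedge d\theta_1\wedge d\theta_2\wedge d\theta_3
=\bigwedge_{l=1}^3 \big(d\log|z_l|\wedge d\theta_l\big).\qedhere
\]
\end{proof}

Suppose that $e_1(v_i)\neq0$ for all $i$. We call $F_i$ a \emph{lower} facet if $e_1(v_i)>0$, so that $x_1\to-\infty$ along its interior, and an \emph{upper} facet otherwise. An edge is \emph{mixed} if it lies on a lower and an upper facet.

\begin{lemma}\label{lem:basis}
If the omniorientation is positive, the basis can be chosen so that $e_1(v_i)\neq 0$ for all $i$ and the following holds:
\begin{itemize}
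\item[(i)] there is a mixed edge;
\item[(ii)] the vectors $v_i$ of the lower facets are not all equal, and neither are those of the upper facets;
\item[(iii)] if $v_i\neq v_j$ and $F_i$, $F_j$ are both lower or both upper, then $v_i,v_j,\xi$ is a basis of $\ft$, where $\xi$ is defined by $e_1(\xi)=e_2(\xi)=0$ and $e_3(\xi)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Take an edge $E\subseteq F_i\cap F_j$. Since it contains a vertex, it is an interval; let $F_k$ and $F_{k'}$ be the third facets at its two ends. The functions $t_k$ and $t_{k'}$ increase in opposite directions along $E$. By Lemma~\ref{lem:sign}, applied to any basis, $v_k$ and $v_{k'}$ therefore lie on opposite sides of the plane spanned by $v_i$ and $v_j$. A small perturbation of a covector vanishing on this plane gives $e_1$, nonzero on all the vectors $v_1,\dots,v_m$, which is positive on $v_i,v_k$ and negative on $v_j,v_{k'}$. This proves (i) and (ii).

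Distinct primitive vectors on the same side of $\ker e_1$ are linearly independent, and the plane they span meets $\ker e_1$ in a line. For (iii), choose $\xi\in\ker e_1$ outside these finitely many lines, and choose $e_2,e_3$ accordingly.
\end{proof}

In \S\S\ref{sec:reduction}--\ref{sec:area} we assume that the omniorientation is positive, and we fix such a basis.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to the orbit space}\label{sec:reduction}

\subsection{Pure spinors}
We recall some facts from \cite{Gu}. A generalized almost complex structure is equivalent to a line subbundle of $\wedge^\bullet T^*M\otimes\C$, locally generated by a pure spinor $\varphi$ whose Mukai pairing $(\varphi,\bar\varphi)$ is nowhere zero. Its \emph{type} at a point is the lowest degree occurring in $\varphi$. It is integrable if the annihilator of $\varphi$ in $(TM\oplus T^*M)\otimes\C$ is involutive for the Courant bracket, which is the case if $d\varphi=0$. In dimension six, for a nonzero complex 1-form $\Theta$ and a complex 2-form $\sigma$, the spinor $\varphi=\Theta\wedge e^{\sigma}$ is pure, and
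\begin{equation}\label{eq:mukai}
(\varphi,\bar\varphi)=c\,\re\Theta\wedge\im\Theta\wedge(\im\sigma)^2
\end{equation}
for a universal constant $c\neq0$.

\begin{lemma}\label{lem:extend}
Let $\varphi$ be a closed pure spinor on a dense open subset of $M$. Suppose that near each point of $M$ there is a function $f$ such that $f\varphi$ extends smoothly, with $(f\varphi,\overline{f\varphi})$ nowhere zero. Then these extensions define a generalized complex structure on $M$.
\end{lemma}

\begin{proof}
The extensions are nowhere zero, and they are pure because purity is a closed condition on nonzero spinors. The lines they span agree on a dense set, hence everywhere. The obstruction to involutivity is a tensor that vanishes on a dense set.
\end{proof}

\subsection{Arcs and their Lie algebroid}

\begin{defi}
A \emph{system of arcs} is a finite union $K$ of disjoint embedded arcs $K_j\subset Q$ which meet $\partial Q$ only at their endpoints, transversally and in the interiors of facets. Each arc comes with a tubular neighbourhood $K_j\times D^2$, whose second projection we view as a complex function $s_j$. \hfill$\diamond$
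\end{defi}

A system of arcs stratifies $Q$. The strata of dimension 0 are the vertices and the endpoints of arcs. Those of dimension 1 are the open edges and open arcs, and those of dimension 2 are the open facets with the endpoints removed. The open stratum is $Q^*=Q^\circ\setminus K$, which is connected.

Let $\cA\to Q$ be the Lie algebroid of vector fields with logarithmic behaviour along the facets and elliptic behaviour along the arcs, cf.\ \cite{CG18,CKW2}. Concretely, a frame of $\cA^*$ near a point $q$ consists of
\begin{itemize}
\item the forms $dt_i$, for the facets containing $q$,
\item the forms $d\log|s_j|$ and $d\arg s_j$, if $q\in K_j$,
\item the differentials of coordinates along the stratum of $q$.
\end{itemize}
Sections of $\cA$ are tangent to all strata, so their flows are complete. The orientation of $Q$ orients $\cA$. Since $d\rho_i=2\rho_i\,dt_i$ and $ds_j=s_j\,d\log s_j$, we have the following rule:
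\begin{equation}\label{eq:rule}
\begin{minipage}{0.82\textwidth}
along a stratum $S$, a smooth form on $Q$, regarded as an $\cA$-form, equals its pullback to $S$.
\end{minipage}
\end{equation}
In particular, smooth forms of positive degree vanish as $\cA$-forms at the strata of dimension 0.

Let $\ell_j$ be a smooth function on $Q\setminus K_j$, supported in the tubular neighbourhood and equal to $\log|s_j|$ near $K_j$. There is also a closed 1-form $a_j$ on $Q\setminus K_j$ which differs from $d\arg s_j$ by a smooth form near $K_j$. To obtain it, cut off $d\arg s_j$; the differential of the result is a smooth closed 2-form on $Q$, and we subtract a primitive of it, using $H^2(Q;\R)=0$. The closed form
\[
\zeta_j=d\ell_j+ia_j
\]
then equals $ds_j/s_j$ near $K_j$, up to a smooth form.

\subsection{The reduced data}
Suppose that we are given a system of arcs, a covector $w_j\in\ft^*$ for each arc, a smooth function $u$ on $Q$, and a real 1-form
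\begin{equation}\label{eq:eta}
\eta=\eta_0+\sum_{\alpha=1}^3 g_\alpha\,dx_\alpha+\sum_j h_j\,a_j ,
\end{equation}
where $\eta_0$, $g_\alpha$ and $h_j$ are smooth on $Q$. We set $\varepsilon_j=w_j(\xi)=w_j^3$ and
\begin{align}
\mu&=x_1+u+\sum_j\varepsilon_j\ell_j,\label{eq:mu}\\
\beta&=dx_3\wedge dx_2+\sum_j\Big(d\ell_j\wedge(w_j^2\,dx_1-w_j^1\,dx_2)+a_j\wedge dx_{w_j}\Big)+d\eta .\label{eq:beta}
\end{align}
Both $d\mu$ and $\beta$ are closed $\cA$-forms on $Q$.

\begin{prop}\label{prop:reduction}
If $d\mu\wedge\beta$ is a nowhere vanishing section of $\wedge^3\cA^*$, then $M$ carries a $T$-invariant generalized complex structure. It has type $3$ over the edges and the arcs, and type $1$ elsewhere.
\end{prop}

\begin{proof}
The complex form $\hat\eta=i\eta_0+i\sum_\alpha g_\alpha Z_\alpha+\sum_jh_j\zeta_j$ has imaginary part $\eta$. Over $Q^*$, consider the closed invariant forms
\begin{equation}\label{eq:spinor}
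\Theta=Z_1+iZ_2,\qquad
\sigma=(Z_1+du)\wedge Z_3+\sum_j\zeta_j\wedge Z_{w_j}+d\hat\eta,
\end{equation}
and the closed pure spinor $\varphi=\Theta\wedge e^\sigma$. We have that
\[
\re\Theta=dx_1-\vartheta_2,\qquad \im\Theta=dx_2+\vartheta_1,
\]
and
\[
\im\sigma=(dx_1+du)\wedge\vartheta_3+\vartheta_1\wedge dx_3+\sum_j\big(d\ell_j\wedge\vartheta_{w_j}+a_j\wedge dx_{w_j}\big)+d\eta .
\]
Modulo $\re\Theta$ and $\im\Theta$ we may replace $\vartheta_1$ by $-dx_2$ and $\vartheta_2$ by $dx_1$, which turns $\im\sigma$ into $d\mu\wedge\vartheta_3+\beta$. As forms of degree greater than three on $Q$ vanish, it follows that
\begin{equation}\label{eq:reduced}
\re\Theta\wedge\im\Theta\wedge(\im\sigma)^2=-2\,\vartheta_1\wedge\vartheta_2\wedge\vartheta_3\wedge d\mu\wedge\beta .
\end{equation}

Take an adapted chart around a point of $M$ whose stabilizer has dimension $k$. Let $f=z_1\cdots z_k\,s_j$ if the point lies over $K_j$, and $f=z_1\cdots z_k$ if it lies over no arc. By \eqref{eq:Zlocal}, $\varphi$ belongs to the exterior algebra generated by smooth forms and the logarithmic differentials of the factors of $f$. Each of these differentials occurs at most once in a monomial, so $f\varphi$ extends smoothly.

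The identity $|z|^2\,d\log|z|\wedge d\arg z=d\re z\wedge d\im z$ and the hypothesis on $d\mu\wedge\beta$ show that $|f|^2$ times \eqref{eq:reduced} extends to a smooth volume form. By \eqref{eq:mukai} and Lemma~\ref{lem:extend} we obtain a generalized complex structure, which is invariant because $\varphi$ is.

The type is odd, and it equals 1 exactly where $f\Theta\neq0$. The form $\Theta$ has no pole over the arcs, and its residue along $M_i$ is $e_1(v_i)+ie_2(v_i)\neq0$. Hence $f\Theta$ vanishes precisely over the edges and the arcs.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Removing critical points}\label{sec:tunnels}

In classical Morse theory, a 3-manifold becomes a product after one drills out the descending arcs of the critical points of index 1 and the ascending arcs of those of index 2. We will see that a logarithmic pole along such an arc has the same effect. We also need to control where the arcs end.

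\begin{prop}\label{prop:tunnels}
There are a system of arcs, nonzero real numbers $\varepsilon_j$ and a smooth function $u$ on $Q$ such that:
\begin{itemize}
\item[(i)] the endpoints of each arc lie on two lower facets, or on two upper facets, with different vectors $v_i$;
\item[(ii)] for $\mu$ as in \eqref{eq:mu}, the section $d\mu$ of $\cA^*$ is nowhere zero.
\end{itemize}
\end{prop}

We will construct the arcs in two rounds. The first makes the extreme level sets connected, and the second removes the critical points.

\subsection{Connecting the facets}
By Lemma~\ref{lem:basis}(ii), the graph in which two lower facets are adjacent when their vectors differ is connected. So we can choose \emph{lower arcs}, satisfying (i), whose union with the interiors of the lower facets is connected. We choose \emph{upper arcs} in the same way, with all arcs disjoint. Let $B_-$ be the union of the lower facets and lower arcs, define $B_+$ similarly, and set
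\[
\tau_-=\sum_{\text{lower}}e_1(v_i)\,t_i+\sum_{\text{lower}}\ell_j,\qquad
\tau_+=-\sum_{\text{upper}}e_1(v_i)\,t_i+\sum_{\text{upper}}\ell_j .
\]
The function $\tau_\pm$ is bounded above, and tends to $-\infty$ exactly at $B_\pm$. The function
\[
\mu_0=\tau_--\tau_+
\]
has the form \eqref{eq:mu}, with $\varepsilon_j=1$ on lower arcs and $\varepsilon_j=-1$ on upper arcs. By \eqref{eq:rule}, $d\mu_0$ is nonzero in $\cA^*$ along $B_-\cup B_+=Q\setminus Q^*$, so the critical points of $\mu_0$ lie in a compact subset of $Q^*$. Likewise, $d\tau_-$ and $d\tau_+$ are linearly independent along $B_-\cap B_+$, which is the union of the mixed edges.

\begin{lemma}\label{lem:connected}
For $R$ large, the subsets $\{\mu_0\leq-R\}$ and $\{\mu_0\geq R\}$ of $Q^*$ are products of a connected level set with a half-line, on which $\mu_0$ is the second coordinate.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $U=\{\mu_0\leq -R\}$. Choose a section $Y$ of $\cA$ such that $Y\mu_0=1$ near $B_-$ and $Y\tau_+=0$ near $B_-\cap B_+$. On $U$ we have $\tau_-\leq-R+\sup\tau_+$. So for $R$ large $Y\mu_0=1$ on $U$, and the flow of $Y$ gives the product structure. It remains to check that $U$ is connected.

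For $R$ and $C$ large, $Y\tau_+=0$ on $U\cap\{\tau_+\leq-C\}$. Hence $\tau_+$ is bounded below along each descending trajectory in $U$, while $\tau_-\to-\infty$. Such a trajectory therefore accumulates on $B_-\setminus B_+$.

The set $B_-\setminus B_+$ is connected by our choice of arcs. Each of its points has a neighbourhood whose intersection with $Q^*$ is connected and contained in $U$. The union of these intersections is a connected subset of $U$ that meets every descending trajectory.
\end{proof}

\subsection{Local extrema}
We will use Morse's cancellation theorem in the following form, see \cite[Thm.~5.4]{Mi}, and \cite{La} for the control of the support. Let $p$ be a local minimum of a Morse function and $q$ a critical point of index 1. Suppose that, for some gradient-like vector field, one descending trajectory of $q$ converges to $p$ and the other reaches a level below that of $p$. Then the function can be modified near a compact arc in the closure of these trajectories so that $p$ and $q$ disappear and no critical point is created.

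\begin{lemma}\label{lem:morse}
There is a function $u$, compactly supported in $Q^*$, such that $\mu_1=\mu_0+u$ is a Morse function with finitely many critical points, all of index $1$ or $2$.
\end{lemma}

\begin{proof}
After a compactly supported perturbation, $\mu_1$ is Morse with distinct critical values. Choose a section $Y$ of $\cA$ which is gradient-like on $Q^*$ and satisfies $Y\mu_1=1$ near $Q\setminus Q^*$. It is complete, and along each half-trajectory either $\mu_1$ is unbounded or the trajectory converges to a critical point. Thus the usual description of sublevel sets applies. For generic $Y$, a descending trajectory of a point of index 1 converges to a local minimum or has $\mu_1\to-\infty$.

Suppose that there are local minima, and let $p$ be the highest one. Since $Q^*$ is connected and $\mu_1$ is unbounded below, the component of $\{\mu_1<s\}$ containing $p$ merges with another component as $s$ increases. The first such merger occurs at a critical point $q$ of index 1. Until then, this component is bounded below and has $p$ as its only local minimum. So one descending trajectory of $q$ converges to $p$. The other converges to a different, hence lower, minimum or has $\mu_1\to-\infty$. We can therefore cancel $p$ against $q$. Repeating this removes all local minima, and local maxima are removed in the same way.
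\end{proof}

\subsection{Poles through the critical points}

\begin{proof}[Proof of Proposition~\ref{prop:tunnels}]
Take $\mu_1$ as in Lemma~\ref{lem:morse}, with a generic gradient-like vector field. Take $R$ as in Lemma~\ref{lem:connected}, and so large that $\{\mu_1\leq -R\}=\{\mu_0\leq -R\}$ and $\{\mu_1\geq R\}=\{\mu_0\geq R\}$ are disjoint from the support of $u$.

Let $p$ be a critical point of index 1. As there are no local minima, both of its descending trajectories reach the level $-R$. Choose two lower facets with different vectors, and a short segment transverse to each of them at a generic point. Along these segments $\mu_1$ decreases to $-\infty$. By Lemma~\ref{lem:connected}, we can join the two trajectories to the two segments by paths on which $\mu_1$ strictly decreases. This gives an arc through $p$ satisfying (i), on which $p$ is the only critical point of $\mu_1$. For points of index 2 we proceed upwards in the same way.

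By general position, these \emph{new arcs} can be taken to be embedded and disjoint, each containing a single critical point. We choose $s_j$ so that, in a chart $(y,s_j)$ around the critical point $p_j\in K_j$,
\[
\mu_1=\mu_1(p_j)+\delta_j\,(|s_j|^2-y^2),
\]
where $\delta_j=1$ for index 1 and $\delta_j=-1$ for index 2. We shrink the charts and the tubular neighbourhoods so that $\ell_j=\log|s_j|$ in this chart and $\ell_j=0$ in the charts of the other critical points. For $\varepsilon>0$, let
\[
\mu=\mu_1+\varepsilon\sum_{\text{new}}\delta_j\ell_j .
\]
Along a new arc, the coefficient of $d\log|s_j|$ in $d\mu$ is $\varepsilon\delta_j\neq0$. It remains to check (ii) away from the new arcs, where $\cA$ agrees with the algebroid of the first round.

There is a section $V$ of the latter algebroid with the following properties:
\begin{itemize}
\item $V$ is tangent to the new arcs;
\item $V\mu_1>0$ on $Q$, except at the points $p_j$;
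\item $V=\delta_j(r\partial_r-y\partial_y)$ in a smaller chart around $p_j$, where $r=|s_j|$.
\end{itemize}
Indeed, such sections exist locally, because $\mu_1$ is strictly monotone on each half of a new arc and $e_1(v_i)\neq0$ at its ends, and they can be glued by a partition of unity.

In the smaller chart around $p_j$ we have $V\mu=V\mu_1+\varepsilon>0$. Outside these charts, $V\mu_1$ has a positive lower bound, as $Q$ is compact. Moreover each $V\ell_j$ is bounded, since $Vs_j$ vanishes on $K_j$ and so $|Vs_j|\leq C|s_j|$. Hence $V\mu>0$ away from the new arcs if $\varepsilon$ is small enough.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The area form on the level sets}\label{sec:area}

We now fix the arcs and the function $\mu$ given by Proposition~\ref{prop:tunnels}. As in Thurston's construction of symplectic forms on surface bundles \cite{Th} and its Lie algebroid version \cite{CK,CKW2}, we look for a closed form that is positive on the fibres. In our case the fibres have infinite area, so there is no cohomological condition to meet. The only constraints come from the strata of dimension 0.

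\begin{prop}\label{prop:area}
There are covectors $w_j$ with $w_j(\xi)=\varepsilon_j$, and a form $\eta$ as in \eqref{eq:eta}, such that $d\mu\wedge\beta$ is a positive section of $\wedge^3\cA^*$.
\end{prop}

For the proof we need the following observation.

\begin{lemma}\label{lem:volume}
Let $\Sigma$ be a connected oriented $d$-manifold, and let $b_s$ be a smooth family of $d$-forms on $\Sigma$, where $s$ ranges over $I=\R$ or $I=\{0\}$. Suppose that $b_s$ is positive outside a compact subset of $I\times\Sigma$, and that each $b_s$ has infinite integral. Then there is a smooth family of $(d-1)$-forms $\lambda_s$, compactly supported in $I\times\Sigma$, such that $b_s+d\lambda_s$ is positive for all $s$.
\end{lemma}

\begin{proof}
Adding a nonnegative compactly supported family to $b_s$, we obtain a positive family $b'_s$. The function $m(s)=\int_\Sigma(b_s'-b_s)$ is smooth, nonnegative and compactly supported. Since the integrals of the $b_s'$ are infinite, there is a compactly supported function $\kappa\colon\Sigma\to[0,1]$, not identically zero, with $\int_\Sigma\kappa\, b'_s>\max m$ for all $s$ in the support of $m$. The forms
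\[
b_s''=\Big(1-\frac{m(s)\,\kappa}{\int_\Sigma\kappa\, b_s'}\Big)\,b_s'
\]
are positive, and $b_s''-b_s$ is a compactly supported family with zero integrals. By the Poincar\'e lemma with compact supports and parameters, it has a compactly supported family of primitives $\lambda_s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:area}]
We start with $\eta=0$ and proceed by increasing dimension of the strata, using \eqref{eq:rule} throughout. Each correction of $\eta$ is supported in a small neighbourhood of a compact subset of one stratum. It therefore has no effect on the other strata of the same or lower dimension.

\smallskip
\noindent\emph{Dimension $0$.} At a vertex lying on $F_i$, $F_j$, $F_k$ we have that
\[
d\mu\wedge\beta=dx_1\wedge dx_3\wedge dx_2=-\det(v_i,v_j,v_k)\,dt_i\wedge dt_j\wedge dt_k ,
\]
which is positive by Lemma~\ref{lem:sign}. At an endpoint of $K_j$ lying on $F_i$, we have $dx=v_i\,dt_i$ and $d\mu=e_1(v_i)\,dt_i+\varepsilon_j\,d\ell_j$. Every term of $\beta$ there is a multiple of $dt_i$, and
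\[
d\mu\wedge\beta=\varepsilon_j\,w_j(v_i)\;d\ell_j\wedge a_j\wedge dt_i .
\]
Let $F_{i'}$ be the facet containing the other endpoint. By Proposition~\ref{prop:tunnels}(i) and Lemma~\ref{lem:basis}(iii), the vectors $v_i,v_{i'},\xi$ form a basis of $\ft$. So we can choose $w_j$ with $w_j(\xi)=\varepsilon_j$ and with the signs of $w_j(v_i)$ and $w_j(v_{i'})$ that make $d\mu\wedge\beta$ positive at both endpoints.

\smallskip
\noindent\emph{Dimension $1$.} Let $S$ be an open edge in $F_i\cap F_j$. It is an interval whose ends are vertices. Along $S$ we can write
\[
d\mu\wedge\beta=dt_i\wedge dt_j\wedge b
\]
for a 1-form $b$ on $S$. We orient $S$ so that $b$ is positive exactly where $d\mu\wedge\beta$ is. By the previous step, $b$ is positive near both ends and has logarithmic poles there, so its integral is infinite. Choose $w\in\ft^*$ with $w(v_i)=0$ and $w(v_j)=1$. Adding $g\,dx_w$ to $\eta$ changes $b$ by $-e_1(v_i)\,d(g|_S)$. By Lemma~\ref{lem:volume}, we can make $b$ positive.

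If $S$ is the interior of $K_j$, we write $d\mu\wedge\beta=d\ell_j\wedge a_j\wedge b$. Adding $h\,a_j$ to $\eta$ changes $b$ by $-\varepsilon_j\,d(h|_S)$, and we conclude in the same way.

\smallskip
\noindent\emph{Dimension $2$.} Let $S$ be the interior of $F_i$ with the endpoints of arcs removed, and write $d\mu\wedge\beta=dt_i\wedge b$ along $S$. By the previous steps, $b$ is positive outside a compact subset of $S$. Its integral is infinite, since it has logarithmic poles along the edges of $F_i$. Adding a smooth form $\eta_0$ to $\eta$ changes $b$ by $e_1(v_i)\,d(\eta_0|_S)$, so Lemma~\ref{lem:volume} applies again.

\smallskip
\noindent\emph{Dimension $3$.} Now $d\mu\wedge\beta$ is positive outside a compact subset of $Q^*$. By Proposition~\ref{prop:tunnels}(ii), there is a section $Y$ of $\cA$ with $Y\mu=1$. Its flow identifies $Q^*$ with $\R\times\Sigma$ in such a way that $\mu$ is the first projection, and $\Sigma$ is connected because $Q^*$ is. Let $b_s$ be the restriction of $\beta$ to $\{\mu=s\}$.

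To see that $b_s$ has infinite integral, consider an interior point of a mixed edge, with coordinates $(\rho_i,\rho_j,y)$. Near this point
\[
\mu=e_1(v_i)\,t_i+e_1(v_j)\,t_j+(\text{a smooth function}),\qquad e_1(v_i)\,e_1(v_j)<0 .
\]
So every level set contains a strip parametrized by $(t_i,y)\in(-\infty,-C]\times[-c,c]$. Both $\beta$ and $dt_i\wedge dy$ are nowhere zero on $\ker d\mu\subset\cA$ near the point. Hence on this strip $b_s$ is bounded below by a positive multiple of $|dt_i\wedge dy|$.

Lemma~\ref{lem:volume} now gives a family $\lambda_s$, which we regard as a compactly supported 1-form on $Q^*$. After adding it to $\eta$, the form $d\mu\wedge\beta$ is positive everywhere.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence theorem and examples}\label{sec:examples}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
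Suppose that (a) holds. Polar decomposition with respect to an invariant metric gives an invariant maximal positive definite subbundle of $TM\oplus T^*M$ that is preserved by the generalized complex structure, see \cite{Gu}. This subbundle projects isomorphically onto $TM$, so (b) holds.

An invariant almost complex structure orients $M$ and makes the normal bundle of each $M_i$ a complex line bundle. Let $v_i$ be the generator acting on this bundle with weight $+1$. The tangent space at a fixed point is the direct sum of three such lines, so this omniorientation is positive. Thus (b) implies (c).

If (c) holds, Propositions~\ref{prop:tunnels} and \ref{prop:area} provide the data required in Proposition~\ref{prop:reduction}, and (a) follows. The preimage of an edge is an invariant 2-sphere. The preimage of an arc is obtained from $T\times[0,1]$ by collapsing two linearly independent circles at the two ends, so it is the product of a circle and a lens space.
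\end{proof}

\subsection{Examples}

\begin{ex}[Quasitoric manifolds]
Let $M$ be a quasitoric 6-manifold with a positive omniorientation such that some $M_i$ has $b_2^+>1$ for both of its orientations, or is definite with $b_2>1$. An invariant complex or symplectic structure on $M$ would make $M_i$ a toric surface, by \cite{IK,De}. Toric surfaces have $b_2^+=1$, so $M$ has no such structure. By Theorem~\ref{thm:main}, it has an invariant generalized complex structure. Instances are the equivariant $\C P^1$-bundles over $3\C P^2$, with the almost complex torus action of \cite{Ma}. \hfill$\diamond$
\end{ex}

\begin{ex}[Rational homology spheres]\label{ex:QHS}
Let $N$ be a rational homology 3-sphere. Remove a neighbourhood $T\times D^3$ of a free orbit from $\C P^3$, and glue in $T\times(N\setminus D^3)$. The resulting manifold $M_N$ is locally standard, and its orbit space is the connected sum of a tetrahedron with $N$. It inherits a positive omniorientation from $\C P^3$, so it has an invariant generalized complex structure. By van Kampen's theorem $\pi_1(M_N)\cong\pi_1(N)$, and in particular $b_1(M_N)=0$. If this group is nontrivial, then $M_N$ is not a toric variety, so it has no invariant complex or symplectic structure. \hfill$\diamond$
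\end{ex}

\begin{remark}
The arcs cannot be omitted from our construction. If $d\mu$ is nowhere zero, then $Q^*$ is the product of $\R$ with a noncompact surface, so its fundamental group is free. For $K=\emptyset$ this fails in Example~\ref{ex:QHS} whenever $\pi_1(N)$ is nontrivial. \hfill$\diamond$
\end{remark}

\subsection{Associated bundles}
Since the spinor \eqref{eq:spinor} is built from a connection form, it can be coupled to a principal bundle. This gives examples in all even dimensions greater than six.

\begin{cor}
Let $M$ satisfy the equivalent conditions of Theorem~\ref{thm:main}. Let $P\to X$ be a principal $T$-bundle over a complex manifold, admitting a connection with curvature of type $(1,1)$. Then $P\times_TM$ carries a $T$-invariant generalized complex structure.
\end{cor}

\begin{proof}
Let $A$ be such a connection. The form $Z+iA$ is basic for the action $t\cdot(p,m)=(pt^{-1},tm)$ on $P\times M$, so it descends to $P\times_TM$. Substitute it for $Z$ in $\hat\eta$ and in \eqref{eq:spinor} to obtain forms $\Theta'$ and $\sigma'$. For a local holomorphic volume form $\Omega$ on $X$, consider the pure spinor
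\[
\Omega\wedge\Theta'\wedge e^{\sigma'} .
\]
It is closed, because $\Omega\wedge dA=0$. In a local trivialization of $P$, it extends smoothly after multiplication by the functions $f$ in the proof of Proposition~\ref{prop:reduction}. As $\Omega\wedge\bar\Omega$ annihilates all forms of positive degree on $X$, its Mukai pairing is a nonzero constant multiple of $\Omega\wedge\bar\Omega\wedge(\varphi,\bar\varphi)$. The line it spans does not depend on $\Omega$, and we conclude as in Lemma~\ref{lem:extend}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
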